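\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcz}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\Large\bf THE EXTREMAL FUNCTIONS FOR HIGHLY CONNECTED}
\smallskip
\centerline{\Large\bf AND TRIANGLE-FREE GRAPHS}
\smallskip
\centerline{\Large\bf WITH LARGE EXCLUDED MINORS}
\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We establish two facts about graphs with no $K_p$-minor when $p$ is large:
\begin{enumerate}
\item There is an absolute constant $C$ such that every $Cp$-connected graph with no $K_p$-minor has at most $p^{1+o(1)}$ vertices. Consequently, every non-null graph with no $K_p$-minor has a non-empty set of at most $p^{1+o(1)}$ vertices with only $O(p)$ neighbours.
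\item The supremum of $|E(G)|/|V(G)|$ over triangle-free graphs $G$ with no $K_p$-minor is $(0.2256\ldots+o(1))p\sqrt{\ln p}$. We also determine the constant when the triangle is replaced by any fixed subgraph or induced subgraph.
\end{enumerate}
\end{abstract}

\section{Introduction}
Graphs are finite and have no loops or parallel edges.
When the graph is clear from the context, $V$ and $E$ are its numbers of vertices and edges, and $E/V$ is its {\em density}.
For a set $Y$ of vertices, $N(Y)$ is the set of vertices outside $Y$ with a neighbour in $Y$.
Throughout, $p\ge3$ is an integer and
$$L:=p\sqrt{\ln p}.$$
The starting point is a theorem of Mader~\cite{Mad}.

\begin{theorem}
If $p\le7$ and $V\ge p-1$, then every graph with no $K_p$-minor satisfies $E\le(p-2)V-\binom{p-1}{2}$.
\end{theorem}

J\o rgensen~\cite{Jor} and Song and Thomas~\cite{SonTho} found the exceptions to this inequality for $p=8$ and $p=9$.
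Each exception is either small or is glued together from copies of one small graph.
For large $p$ the coefficient of $V$ has order $L$, as shown by Kostochka~\cite{Kos} and Thomason~\cite{Tho84}. Let
\begin{equation}\label{alpha}
\alpha:=\max_{0<y<1}\frac{y}{2\sqrt{-\ln(1-y)}}=0.3190\ldots.
\end{equation}
Thomason~\cite{Tho01} later proved the following.

\begin{theorem}\label{thomason}
The supremum of the densities of graphs with no $K_p$-minor is $(\alpha+o(1))L$.
\end{theorem}

\noindent
The lower bound comes from disjoint unions of random graphs on $O(L)$ vertices, so it too is built from small pieces.
One would like to know whether all graphs of density much larger than $p$ must be built in this way.
B\"ohme, Kawarabayashi, Maharry and Mohar~\cite{BKMM} gave a qualitative answer.

\begin{theorem}\label{bkmm}
For every $p$ there is a number $n_p$ such that every $\lceil31(p+1)/2\rceil$-connected graph with no $K_p$-minor has at most $n_p$ vertices.
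\end{theorem}

\noindent
Norin and Thomas have announced that connectivity $p+1$ is enough; see~\cite{Nor}.
These results rest on the graph minor structure theorem, and the resulting $n_p$ is enormous.
Norin and Postle~\cite{NorPos} obtained a strong bound on the number of vertices by assuming superlinear connectivity.

\begin{theorem}\label{norinpostle}
For every $\beta>1/4$ there is a constant $C$ such that every $Cp(\ln p)^\beta$-connected graph with no $K_p$-minor has at most $Cp(\ln p)^{7/4}$ vertices.
\end{theorem}

The analogue of Mader's theorem for bipartite graphs and $p\le8$ was conjectured by McCarty and Thomas~\cite{McCTho}. Thomas and Yoo~\cite{ThoYoo} proved it in the following stronger form.

\begin{theorem}\label{thomasyoo}
If $p\le9$ and $V\ge2p-5$, then every triangle-free graph with no $K_p$-minor satisfies $E\le(p-2)V-(p-2)^2$.
\end{theorem}

\noindent
Every graph has a bipartite subgraph with at least half of its edges.
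Hence for large $p$ the correct coefficient in Theorem~\ref{thomasyoo} lies between $(\alpha/2+o(1))L$ and $(\alpha+o(1))L$.
As far as we know, the constant has not been determined.

\subsection{Our results}
Our main theorem combines linear connectivity, as in Theorem~\ref{bkmm}, with an almost linear bound on the number of vertices, as in Theorem~\ref{norinpostle}.

\begin{theorem}\label{conn}
There is an integer $C$ such that for all $p\ge3$, every $Cp$-connected graph with no $K_p$-minor has at most $p\,e^{C(\ln\ln p)^2}$ vertices.
\end{theorem}

\noindent
We know of no earlier bound at linear connectivity that is even polynomial in $p$.
The connectivity must be at least linear, because $K_{p-2,V-p+2}$ has no $K_p$-minor.
Random graphs show that the bound on the number of vertices cannot be $o(p\ln p)$; see~\cite[Theorem~1.5]{Lin}.
We do not know whether $e^{C(\ln\ln p)^2}$ can be replaced by a power of $\ln p$.

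Theorem~\ref{conn} has the following consequence for arbitrary graphs, with the same $C$.

\begin{theorem}\label{smallset}
Every non-null graph with no $K_p$-minor has a non-empty set $Y$ of at most $p\,e^{C(\ln\ln p)^2}$ vertices such that $|N(Y)|\le6Cp$.
\end{theorem}

\noindent
Thus a graph with no $K_p$-minor can be dismantled by repeatedly deleting a small set with $O(p)$ neighbours.
In particular, all but $O(pV)$ of its edges lie inside disjoint sets of size $p^{1+o(1)}$.
This extends to every $p$ the pattern found for $p=8,9$.

Theorem~\ref{smallset} also shortens the proof of the linear form of Hadwiger's conjecture.
That statement was recently proved by Norin and Steiner~\cite{NorSte}, and its list colouring version by OpenAI~\cite{OAI}; see also~\cite{PosWoo}.
These proofs first colour small graphs, and then reach all graphs by a long argument originating with Delcourt and Postle~\cite{DelPos}.
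The second part now follows at once: colour $G-Y$ by induction, and note that each vertex of $Y$ loses at most $6Cp$ colours from its list.
So the list version follows from the case of graphs on at most $p^{11/10}$ vertices, which is proved in~\cite{OAI}.

Our second result determines the constant for triangle-free graphs, and is an Erd\H os--Stone type theorem for minors.

\begin{theorem}\label{ffree}
Let $F$ be a graph of chromatic number $r+1\ge2$, let $\gamma>0$, and let $p$ be sufficiently large.
Then every graph with no $K_p$-minor and no induced subgraph isomorphic to $F$ satisfies
$$E\le\bigl(\alpha\sqrt{1-1/r}+\gamma\bigr)LV.$$
On the other hand, there are arbitrarily large $r$-partite graphs with no $K_p$-minor and at least $(\alpha\sqrt{1-1/r}-\gamma)LV$ edges.
\end{theorem}

\noindent
An $r$-partite graph has no subgraph isomorphic to $F$, so the answer is the same whether $F$ is excluded as a subgraph or as an induced subgraph.
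For triangle-free graphs, and for bipartite graphs, the constant is $\alpha/\sqrt2=0.2256\ldots$.
When $F$ is a bipartite excluded subgraph, much stronger bounds are known; see Wang and Yang~\cite{WanYan}.

Section~\ref{sec:conn} contains the proofs of Theorems~\ref{conn} and~\ref{smallset}, and Section~\ref{sec:ffree} the proof of Theorem~\ref{ffree}.

\section{Proof of Theorems \ref{conn} and \ref{smallset}}
\label{sec:conn}
We begin with the known results that we use.
A set of vertices is {\em connected} if it induces a connected subgraph.

\begin{theorem}\label{tools}
There is an integer $C_0\ge1$ such that the following hold.
\begin{itemize}
\item[\rm(1)] {\rm(Kostochka~\cite{Kos}, Thomason~\cite{Tho84}; see~\cite{DelPos} for the constant.)}
Every non-null graph with no $K_p$-minor has density less than $30L$.
\item[\rm(2)] {\rm(Delcourt and Postle~\cite[Theorem~2.3]{DelPos}.)}
If $k\ge p$ is an integer, then every graph with no $K_p$-minor and density at least $C_0k$ has a $k$-connected subgraph on at most $C_0^2p\ln^3p$ vertices.
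\item[\rm(3)] {\rm(Norin and Postle~\cite{NorPos}.)}
A bipartite graph with bipartition $(A,B)$ and no $K_p$-minor has at most $C_0L\sqrt{|A||B|}+(p-2)(|A|+|B|)$ edges.
\item[\rm(4)] {\rm(Thomas and Wollan~\cite{ThoWol}.)}
In a $10h$-connected graph, any $h$ disjoint pairs of vertices can be joined by disjoint paths.
\item[\rm(5)] {\rm(Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK}.)}
Let $G$ be $k$-connected, and let $Q$ contain each vertex independently with probability $\rho$, where $k\rho^2\ge C_0\ln V$.
Then with probability at least $1-1/V$ the connectivity of $G[Q]$ is at least $k\rho^2/C_0$.
\end{itemize}
\end{theorem}

A {\em hypergraph on $T$} is a finite family of subsets of $T$, with repetitions allowed.
It is {\em $\kappa$-connected} if for every partition of $T$ into two non-empty sets, at least $\kappa$ members meet both.
A {\em path} from $u$ to $v$ is a sequence of members in which the first contains $u$, the last contains $v$, and consecutive members intersect.

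\begin{theorem}\label{hyper}
Let $|T|\ge2$.
\begin{itemize}
\item[\rm(1)] Let $T$ be an independent set in a graph $J$, and suppose that no set of fewer than $\kappa$ vertices outside $T$ separates two vertices of $T$.
Then there are disjoint connected subsets of $V(J)-T$ whose sets of neighbours in $T$ form a $\kappa$-connected hypergraph on $T$.
\item[\rm(2)] Let every member of a hypergraph on $T$ have size at least two, and let every point of $T$ lie in at least $\kappa$ members.
Then some two distinct points of $T$ are joined by $\kappa$ paths, no two of which share a member.
\end{itemize}
\end{theorem}

\noindent
Part (1) is due to Hind and Oellermann~\cite{HinOel}; see also Cheriyan and Salavatipour~\cite{CheSal}.
They show that any edge with both ends outside $T$ can be deleted or contracted so that the hypothesis still holds, and (1) follows by repeating this.
Part (2) follows from Menger's theorem and Queyranne's pendent pair theorem~\cite{Que}. The latter gives points $u,v$ such that $\{u\}$ is a minimum cut separating $u$ from $v$.

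\begin{lemma}\label{knit}
Let $G[Q]$ be $10h$-connected. Let $X_1,\ldots,X_j$ be disjoint non-empty subsets of $V(G)-Q$, with at most $h$ vertices in total, each vertex having at least $2h$ neighbours in $Q$.
Then there are disjoint connected sets $Y_1,\ldots,Y_j$ with $X_i\subseteq Y_i\subseteq X_i\cup Q$.
\end{lemma}

\begin{proof}
Order each $X_i$. For every two consecutive vertices choose a neighbour of each in $Q$, all chosen vertices being distinct.
Join the resulting pairs by Theorem~\ref{tools}(4).
\end{proof}

The next lemma is due to Norin and Postle~\cite{NorPos}. We include its short proof.

\begin{lemma}\label{piece}
Let $k\ge1$ be an integer, and let $G$ be a non-null graph of minimum degree greater than $6k$.
Then there is a non-empty set $X\subseteq V(G)$ with $|N(X)|\le3k$ such that $G$ has a $k$-connected minor with vertex set $X$ containing $G[X]$ as a subgraph.
\end{lemma}

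\begin{proof}
Let $X$ be a minimal non-empty set with $|N(X)|\le3k$. Then $|X|>3k$.
Suppose that some $S\subseteq N(X)$ has a set $S'$ of neighbours in $X$ with $|S'|<|S|$. Then $X-S'$ contradicts the minimality of $X$.
So by Hall's theorem there is a matching of $N(X)$ into $X$.
Contract it, and delete all vertices outside $X\cup N(X)$.

Suppose that a set $Z$ with $|Z|<k$ separates the resulting graph, and let $X_1,X_2$ be the two non-empty sides.
For $A\subseteq X$ let $A^*$ be the set of vertices of $N(X)$ matched to $A$. We may assume that $|X_1^*|\le|X_2^*|$.
Then $N(X_1)\subseteq Z\cup Z^*\cup X_1^*$, and so
$|N(X_1)|\le|Z|+|Z^*|+(3k-|Z^*|)/2\le3k$, again contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smallset}, assuming Theorem~\ref{conn}]
If some vertex has degree at most $6Cp$, let $Y$ consist of that vertex.
Otherwise let $Y$ be the set given by Lemma~\ref{piece} with $k=Cp$, and apply Theorem~\ref{conn} to the $k$-connected minor.
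\end{proof}

We turn to Theorem~\ref{conn}.
The plan is to find many small highly connected subgraphs, each carrying a small complete minor, and to reduce the rest of the graph to a hypergraph on these subgraphs.
If this hypergraph has many disjoint connected parts that each reach many of the subgraphs, then we construct a $K_p$-minor directly.
If not, then the subgraphs can be paired up, and we use the pairs to enlarge the complete minors geometrically.

By Theorem~\ref{tools}(1), any bounded range of values of $p$ is covered by increasing $C$. So we assume that $p$ is large. Put
$$k:=2^{15}p,\qquad k':=180C_0k,\qquad s:=\lfloor p/\sqrt{\ln p}\rfloor,\qquad R:=\ln^{24}p,$$
$$J:=\lceil2\ln\ln p\rceil,\qquad n:=\lceil(8R^2)^{2J+1}\rceil.$$
Then $n=e^{O((\ln\ln p)^2)}=p^{o(1)}$.
Let $C\ge2C_0k'/p+4$, and let $G$ be a $Cp$-connected graph with no $K_p$-minor.
It suffices to derive a contradiction from the assumption that $V\ge np\ln^5p$.

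\subsection{Links, cells and bundles}

\begin{claim}\label{blobs}
The graph $G$ has $n$ disjoint $k'$-connected subgraphs, each on at most $C_0^2p\ln^3p$ vertices.
\end{claim}

\begin{proof}
Suppose that fewer than $n$ have been found, and let $Z$ be the union of their vertex sets. Then $|Z|\le C_0^2V/\ln^2p$.
By Theorem~\ref{tools}(1) and (3), at most $2pV$ edges have an end in $Z$.
Thus $G-Z$ has density at least $(C/2-2)p\ge C_0k'$, and Theorem~\ref{tools}(2) gives one more subgraph.
\end{proof}

Denote these subgraphs by $H_t$ for $t\in T$. We call the $n$ members of $T$ {\em terminals}.

\begin{claim}\label{split}
Each $V(H_t)$ can be partitioned into sets $P_t,Q_t,S_t$ so that
\begin{itemize}
\item[\rm(1)] $H_t[Q_t]$ and $H_t[S_t]$ are $20k$-connected,
\item[\rm(2)] every vertex of $H_t$ has at least $4k$ neighbours in each of $P_t$ and $Q_t$, and
\item[\rm(3)] for every partition of $T$ into non-empty sets $T_1,T_2$, there are $k$ disjoint paths from $\bigcup_{t\in T_1}S_t$ to $\bigcup_{t\in T_2}S_t$ that avoid all the sets $P_t$ and $Q_t$.
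\end{itemize}
\end{claim}

\begin{proof}
Put each vertex of each $H_t$ into one of the three sets uniformly and independently at random.
By Theorem~\ref{tools}(5), statement (1) fails with probability at most $2n/k'=o(1)$.
By Chernoff's bound, (2) fails with probability $o(1)$.

For each partition $(T_1,T_2)$ fix, by Menger's theorem, $k'$ disjoint paths from $\bigcup_{t\in T_1}V(H_t)$ to $\bigcup_{t\in T_2}V(H_t)$ with no internal vertex in any $H_t$.
Each path has both ends in $\bigcup_tS_t$ with probability $1/9$, independently of the others.
So (3) fails with probability at most $2^ne^{-\Omega(p)}=o(1)$.
\end{proof}

For each $t$ choose $k$ vertices of $S_t$, and call them the {\em ports} of $t$.
Delete all the sets $P_t$ and $Q_t$ from $G$, and add each $t\in T$ as a new vertex adjacent to its ports.
Let $Z$ be a set of fewer than $k$ old vertices of this graph.
Then $S_t-Z$ is connected and contains a port of $t$.
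By Claim~\ref{split}(3) it follows that $Z$ separates no two terminals.

We may therefore apply Theorem~\ref{hyper}(1). We call the resulting connected sets {\em links}, and say that a link is {\em attached} to $t$ if it contains a port of $t$.
The links form a $k$-connected hypergraph on $T$, and at most $k$ links are attached to each terminal.

The graph $G[P_t]$ has density at least $2k\ge30s\sqrt{\ln s}$, and hence has a $K_s$-minor.
Fix the $s$ branch sets of one such minor, and call them the {\em cells} of $t$. They are attached to $t$ only.

An {\em element} is a link or a cell. Distinct elements are disjoint.
A {\em bundle} is a non-empty set of elements that is connected under the relation of being attached to a common terminal.
A bundle {\em visits} $t$ if one of its elements is attached to $t$.
Thus the union of two bundles that visit a common terminal is a bundle.
Two disjoint bundles {\em touch} if some edge of $G$ joins an element of one to an element of the other.

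\begin{claim}\label{realize}
For every family of pairwise disjoint bundles, the graph in which two of them are adjacent when they touch is a minor of $G$.
\end{claim}

\begin{proof}
At most $k+s\le2k$ elements are attached to a terminal $t$.
Represent each by one of its vertices in $H_t$, and group the representatives according to the bundle containing the element.
By Claim~\ref{split} and Lemma~\ref{knit}, the groups can be joined into disjoint connected sets using vertices of $Q_t$.
Doing this for every $t$ extends the bundles to disjoint connected sets.
\end{proof}

In particular, there are no $p$ disjoint bundles that pairwise touch.

\subsection{Bundles that visit many terminals}
For $T'\subseteq T$, the {\em weight} of a bundle in $T'$ is the number of terminals of $T'$ that it visits.

\begin{claim}\label{star}
Let $T'\subseteq T$ be non-empty, and let $\mcb$ be a family of disjoint bundles of links, each of weight at least $R$ in $T'$.
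Then the total weight of $\mcb$ in $T'$ is less than $k|T'|/32$.
\end{claim}

\begin{proof}
Suppose not. We construct $p$ disjoint bundles that pairwise touch.

Consider the bipartite graph of visits between $\mcb$ and $T'$.
Its number of edges is at least $k|T'|/32$ and at least $R|\mcb|$.
Put $m:=k/64=512p$.
Repeatedly delete terminals of degree less than $m$ and bundles of degree less than $R/2$.
This cannot delete all the edges. So, after replacing $T'$ and $\mcb$ by non-empty subsets, we may assume that every terminal has degree between $m$ and $k$, and every bundle has degree at least $R/2$.

Call two members of $\mcb$ {\em partners} if they visit a common terminal of $T'$.
At each $t\in T'$ choose uniformly at random $s$ of the bundles visiting $t$, and add a different cell of $t$ to each.
Any two partners now touch with probability at least $s(s-1)/k^2$.
By Claim~\ref{realize} and Theorem~\ref{tools}(1), the graph of partners has density at most $30Lk^2/(s(s-1))=O(p\ln^{3/2}p)$.
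Hence some $z_0\in\mcb$ has at most $p\ln^2p-1$ partners.
We now remove the cells that were added.

Let $U_0$ be the set of terminals of $T'$ visited by $z_0$, so that $|U_0|\ge R/2$.
Let each $t\in U_0$ {\em select} exactly $m$ of the bundles that visit it, and let $\mcz$ be the set of all selected bundles. Then $|\mcz|\le p\ln^2p$.

For a non-empty $U\subseteq U_0$, let $\pi_U$ be the distribution on $\mcz$ obtained by choosing a uniformly random $t\in U$ and then a uniformly random bundle selected by $t$.
Its entropy $H(U)$ lies between $\ln m$ and $\ln|\mcz|$.
Say that $U$ {\em splits} if it has a partition into sets $U_1,U_2$, each of size at least $|U|/3$, such that $\pi_{U_1}$ and $\pi_{U_2}$ have total variation distance at least $1/2$.
In that case, with $\theta=|U_1|/|U|$, Pinsker's inequality gives
\begin{align*}
H(U)-\theta H(U_1)-(1-\theta)H(U_2)
&=\theta D(\pi_{U_1}\|\pi_U)+(1-\theta)D(\pi_{U_2}\|\pi_U)\\
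&\ge2\theta(1-\theta)(1/2)^2\ge1/9,
\end{align*}
where $D$ denotes relative entropy.
So $H(U_i)\le H(U)-1/9$ for some $i$.
Starting from $U_0$, we can pass to such a part at most $9\ln(|\mcz|/m)\le18\ln\ln p$ times.
We therefore reach a set $U$ that does not split and satisfies
$$|U|\ge3^{-18\ln\ln p}R/2\ge\ln^3p.$$
For $z\in\mcz$ let $U(z)$ be the set of terminals of $U$ that selected $z$, and discard those $z$ for which $U(z)=\emptyset$.
Note that $\sum_z|U(z)|=m|U|$.

We next find $p$ disjoint subfamilies of $\mcz$, each with $\sum|U(z)|\le18|U|$, such that the union of each is a bundle visiting more than $2|U|/3$ terminals of $U$.
Suppose that fewer than $p$ have been found, and call their members {\em used}.
The sum of $|U(z)|$ over the used members is at most $18p|U|\le m|U|/18$.

Partition $U$ into {\em parts} as follows. At each moment, let $W$ be the set of terminals of $U$ not yet placed in a part.
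Start a new part $S$ with any one terminal of $W$.
As long as some unused $z$ satisfies $U(z)\cap S\ne\emptyset$ and $|U(z)\cap W|\ge|U(z)|/18$, take such a $z$ and move $U(z)\cap W$ into $S$.
When there is no such $z$, start the next part.
If $|S|>1$, then the union of the members taken for $S$ is a bundle visiting all of $S$, and these members have $\sum|U(z)|\le18|S|$.
So a part of size greater than $2|U|/3$ gives the next subfamily.

Suppose that there is no such part. Then the parts can be grouped into two sets $U_1,U_2$, each of size at least $|U|/3$.
For an unused $z$, call the first part that meets $U(z)$ the {\em home} of $z$.
By the stopping rule, less than $1/18$ of $U(z)$ lies outside its home.
Let $\mcz_1$ be the set of unused members whose home is contained in $U_1$. Then
$$\pi_{U_1}(\mcz_1)\ge1-\frac{2m|U|/18}{m|U_1|}\ge\frac23
\qquad\text{and}\qquad
\pi_{U_2}(\mcz_1)\le\frac{m|U|/18}{m|U_2|}\le\frac16 .$$
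Thus $U$ splits, a contradiction.

We have obtained $p$ disjoint bundles of links, any two of which visit more than $|U|/3$ common terminals of $U$.
Divide them into $g=O(\sqrt{\ln p})$ groups of size at most $s/2$.
Let each $t\in U$ independently choose two groups uniformly at random, repetition allowed, and add a different cell of $t$ to each bundle in those groups that visits $t$.
Two given bundles fail to touch with probability at most
$$(1-g^{-2})^{|U|/3}\le e^{-\Omega(\ln^2p)}<p^{-2}.$$
So for some choice all $p$ bundles pairwise touch, contrary to Claim~\ref{realize}.
\end{proof}

\subsection{Gathering complete minors}
A {\em network on $T'\subseteq T$} is a family of disjoint bundles of links.
We regard it as a hypergraph on $T'$ by identifying each bundle with the set of terminals of $T'$ that it visits.
Every terminal lies in at most $k$ members.

\begin{claim}\label{pairs}
Let $\mch$ be a $(k/2)$-connected network on $T'$, where $|T'|\ge2$.
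Then there are at least $|T'|/(8R^2)$ disjoint pairs of terminals in $T'$, and for each pair $k/8$ paths in $\mch$ joining it, such that every path has fewer than $R$ members and no two of the paths share a member.
\end{claim}

\begin{proof}
All weights are taken in $T'$, and $|e|$ denotes the weight of $e\in\mch$.
Discard the members of weight at most one. The total weight is still at least $k|T'|/2$.
As long as the remaining members have total weight at least $k|T'|/4$, we carry out the following step.

If some remaining member has weight at least $R$, remove it and record it as a {\em large bundle}. This completes the step.

Otherwise start with $A=T'$, and call a remaining member $e$ {\em alive} if $|e\cap A|>|e|/2$.
Repeatedly delete from $A$ a terminal that lies in fewer than $k/8$ alive members.
If $A$ became empty, then each $e$ would have lost at least $|e|/2$ terminals while alive, and the total weight would be less than $k|T'|/4$.
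So we reach a non-empty set $A$ in which every terminal lies in at least $k/8$ alive members.
Every alive member has at least two terminals in $A$.

Let $S$ consist of one terminal of $A$.
While $|S|<R$ and some alive member $e$ meets $S$ and has at least half of $e\cap A$ outside $S$, add $e\cap A$ to $S$.
Each such $e$ contributes at least $|e|/4$ new terminals.
If we reach $|S|\ge R$, remove the members used, and record their union as a large bundle.
Their total weight is at most four times the weight of that bundle.

If instead we stop with $|S|<R$, then every alive member that meets $S$ has at least two terminals in $S$.
Apply Theorem~\ref{hyper}(2) to the intersections of these members with $S$.
We get two terminals of $S$ joined by $k/8$ paths with no common member, and we may take each path to have fewer than $|S|$ members.
Record this pair and its paths, and remove all remaining members that meet $S$.
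This removes total weight less than $kR^2$, and ensures that no terminal of $S$ occurs in a later pair.

When the process ends, total weight greater than $k|T'|/4$ has been removed.
By Claim~\ref{star}, the steps that produced large bundles account for less than $4k|T'|/32=k|T'|/8$ of it.
Hence at least $|T'|/(8R^2)$ pairs were recorded.
\end{proof}

A {\em cargo} at $t$ is a family of bundles that all visit $t$.
A {\em $(\kappa,\sigma)$-state} consists of a set $T'\subseteq T$, a $\kappa$-connected network on $T'$, and a cargo of $\sigma$ bundles at each terminal of $T'$, such that all the bundles involved are pairwise disjoint.

\begin{claim}\label{gather}
Consider a $(\kappa,\sigma)$-state on $T'$, where $k/2\le\kappa\le k$, $s\le\sigma\le2p$ and $|T'|\ge16R^2$.
Then there is a $(\kappa-32\sigma,2\sigma)$-state on a set $T''$ with $|T''|\ge|T'|/(8R^2)$, in which every cargo is obtained from two of the old cargoes by enlarging some of their bundles.
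\end{claim}

\begin{proof}
Take the pairs and paths of Claim~\ref{pairs}, and choose each path independently with probability $16\sigma/k$.
For a given pair, the probability that fewer than $\sigma$ of its paths are chosen is at most $e^{-\sigma/4}$.
For every partition of $T'$ into two non-empty sets, fix $\kappa$ members of the network that meet both.
The number of these that lie on chosen paths is a sum of independent random variables with values in $[0,R]$, and its mean is at most $16\sigma$.
So it exceeds $32\sigma$ with probability at most $e^{-5\sigma/R}$.
Since $\sigma/R=p^{1-o(1)}$, and there are at most $2^n$ partitions with $n=p^{o(1)}$, some choice avoids all these events.

For each pair $\{u,v\}$, enlarge the $\sigma$ bundles of the cargo at $u$ along $\sigma$ different chosen paths, so that they visit $v$. Add them to the cargo at $v$.
Let $T''$ be the set of these terminals $v$.

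The members that lie on no chosen path form a $(\kappa-32\sigma)$-connected network $\mch'$ on $T'$.
Form a graph with vertex set $T''\cup\mch'$, in which each member of $\mch'$ is adjacent to the terminals of $T''$ that it visits, and two members are adjacent if they visit a common terminal.
Deleting fewer than $\kappa-32\sigma$ members does not separate two terminals.
By Theorem~\ref{hyper}(1), suitable disjoint unions of members of $\mch'$ form a $(\kappa-32\sigma)$-connected network on $T''$.
\end{proof}

We now finish the proof. The last step, which combines three complete minors into one that is larger by half, is in the spirit of the recursion in~\cite{DelPos}.
Let $a_0:=s$ and $a_{j+1}:=3\lfloor a_j/2\rfloor$, so that $a_{j+1}\ge4a_j/3$.
Let $j^*$ be the least index with $a_{j^*}\ge p$. Then $j^*\le J$, and $\sum_{j<j^*}a_j\le4p$.
Put $\kappa_j:=k-96\sum_{i<j}a_i$, and note that $\kappa_j\ge k/2$ for all $j\le j^*$.

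We show by induction on $j\le j^*$ that there is a $(\kappa_j,a_j)$-state on at least $n/(8R^2)^{2j}$ terminals in which the bundles of each cargo pairwise touch.
For $j=0$, take the single links as the network and the single cells as the cargoes.

Given such a state for some $j<j^*$, apply Claim~\ref{gather} twice.
We obtain a $(\kappa_{j+1},4a_j)$-state on at least $n/(8R^2)^{2j+2}$ terminals, in which each cargo consists of four families of $a_j$ pairwise touching bundles.
At each terminal take three disjoint index sets $I_1,I_2,I_3$ of size $\lfloor a_j/2\rfloor$.
Assign distinct bundles of the first family to the indices in $I_1\cup I_2$, of the second to those in $I_2\cup I_3$, and of the third to those in $I_3\cup I_1$.
For each index take the union of its two bundles. This is a bundle, since both visit the terminal.
Any two indices have bundles from a common family, so the $a_{j+1}$ unions pairwise touch.
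We take them as the new cargo, which completes the induction.

For $j=j^*$ we have at least $p$ disjoint bundles that pairwise touch, contrary to Claim~\ref{realize}.
This proves Theorem~\ref{conn}. \qed

\section{Proof of Theorem \ref{ffree}}
\label{sec:ffree}
For $0<\eps<1$ and $0\le x\le1$, let $\phi_\eps(x):=-\ln(1-(1-\eps)x)$.
This function is convex and increasing, its derivative is at most $1/\eps$, and $\phi_\eps(x)\ge(1-\eps)x$.
For sets $A,B$ of vertices, let $e(A,B)$ be the number of ordered pairs $(u,v)\in A\times B$ of adjacent vertices.
For disjoint sets $A_1,\ldots,A_m$ define
$$\Phi_\eps(A_1,\ldots,A_m):=\sum_{a,b=1}^m|A_a||A_b|\,\phi_\eps\!\left(\frac{e(A_a,A_b)}{|A_a||A_b|}\right),$$
where empty sets contribute zero.
The upper bound in Theorem~\ref{ffree} comes from the following inequality, which does not involve $F$.

\begin{theorem}\label{energy}
Let $\delta>0$. There is a constant $M$ with the following property.
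For all $\eps\in(0,1)$ and $m\ge1$, if $p$ is sufficiently large, then every $\lceil\delta L\rceil$-connected graph $G$ with no $K_p$-minor has at most $ML$ vertices, and every partition $(A_1,\ldots,A_m)$ of $V(G)$ satisfies $\Phi_\eps(A_1,\ldots,A_m)\le(1+\eps)L^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ffree}, assuming Theorem~\ref{energy}]
Put $\beta:=\alpha\sqrt{1-1/r}$.
Suppose that the upper bound fails for infinitely many $p$, and for each such $p$ let $G$ be a counterexample with $V$ minimum.
Then every non-empty set $X$ of vertices meets more than $(\beta+\gamma)L|X|$ edges.
In particular, Lemma~\ref{piece} applies with $k=\lfloor\gamma L/6\rfloor$.
Let $X$ be the set it provides, and let $G_p:=G[X]$.
Since $|N(X)|\le3k$, the graph $G_p$ has density greater than $\beta L+\gamma L/2$, and so $|X|>\gamma L$.
Apply Theorem~\ref{energy} with $\delta=\gamma/7$ to the $k$-connected minor containing $G_p$.
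It follows that $|X|\le ML$, and that the inequality for $\Phi_\eps$ also holds in $G_p$.

We use the basic theory of graph limits; see~\cite{Lov}.
Pass to a subsequence along which $|V(G_p)|/L$ tends to some $x\in(0,\infty)$ and, with the vertices suitably ordered, $G_p$ converges in the cut norm to a symmetric measurable function $W:[0,1]^2\to[0,1]$.
Let $W_m$ be obtained by averaging $W$ over the squares of the $m\times m$ grid.
Dividing $V(G_p)$ into $m$ nearly equal intervals and letting $p\to\infty$ gives $x^2\int\phi_\eps(W_m)\le1+\eps$.
Letting $m\to\infty$ and then $\eps\to0$, we obtain
\begin{equation}\label{limit}
x^2\int-\ln(1-W)\le1.
\end{equation}
In particular $W<1$ almost everywhere.
No $G_p$ has an induced copy of $F$, and hence
$$\int\prod_{ij\in E(F)}W(u_i,u_j)\prod_{ij\notin E(F)}\bigl(1-W(u_i,u_j)\bigr)=0 .$$
The second product is positive almost everywhere, so the first vanishes almost everywhere.
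Thus a random graph sampled from the indicator function of $\{W>0\}$ almost surely has no subgraph isomorphic to $F$.
By the Erd\H os--Stone theorem, $\{W>0\}$ has measure at most $1-1/r$.
By~(\ref{alpha}) we have $W^2\le-4\alpha^2\ln(1-W)$.
So the Cauchy--Schwarz inequality and~(\ref{limit}) give
$$\lim\frac{|E(G_p)|}{L|V(G_p)|}=\frac x2\int W\le\frac x2\sqrt{1-1/r}\left(\int W^2\right)^{1/2}\le\beta,$$
a contradiction.

For the lower bound we may assume that $r\ge2$ and $\gamma<1$. We use the first moment argument of Bollob\'as, Catlin and Erd\H os~\cite{BCE}.
Let $y$ attain the maximum in~(\ref{alpha}), and put $\lambda:=1-y$.
Let $n$ be the largest multiple of $r$ with $(1-1/r)n^2\ln(1/\lambda)\le(1-\gamma)L^2$.
Keep each edge of the balanced complete $r$-partite graph on $n$ vertices independently with probability $y$.
With high probability the result has density $(1+o(1))\sqrt{1-\gamma}\,\beta L$, which exceeds $(\beta-\gamma)L$.

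Fix disjoint sets $B_1,\ldots,B_p$ of vertices, and let $e_{ij}$ be the number of edges between $B_i$ and $B_j$ in the complete $r$-partite graph.
The average of the numbers $e_{ij}$ is at most $(1-1/r)n^2/(p(p-1))$.
By convexity, the probability that every two of the sets are joined by a kept edge is at most
$$\exp\Bigl(-\sum_{i<j}\lambda^{e_{ij}}\Bigr)\le\exp\Bigl(-\binom p2p^{-1+\gamma/2}\Bigr).$$
There are at most $(p+1)^n=\exp(O(p\ln^{3/2}p))$ choices of the sets.
So with high probability there is no $K_p$-minor. Disjoint copies of such a graph give arbitrarily large examples.
\end{proof}

\subsection{Proof of Theorem \ref{energy}}
The random partition in the next lemma is adapted from Thomason~\cite{Tho01}.

\begin{lemma}\label{local}
Let $\delta,M>0$, $\eps\in(0,1)$ and $m\ge1$ be fixed, and let $p$ be sufficiently large.
Let $G$ be a $\lceil\delta L\rceil$-connected graph with no $K_p$-minor.
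Let $Y\subseteq V(G)$ be such that $|Y|\le ML$ and $G[Y]$ has minimum degree at least $\delta L$.
Then every partition $(A_1,\ldots,A_m)$ of $Y$ satisfies $\Phi_\eps(A_1,\ldots,A_m)\le(1+\eps)L^2$.
\end{lemma}

\begin{proof}
Suppose not. Let $\eta>0$ be sufficiently small in terms of $\delta,M$ and $\eps$, and put $q:=\lceil(1+\eta)p\rceil$.
By Theorem~\ref{conn}, $V\le p^2$.
Sample the vertices of $G$ with probability $\eta$.
By Theorem~\ref{tools}(5) and Chernoff's bound we obtain a set $Q$ such that $G[Q]$ has connectivity $\Omega(L)$, every vertex of $G$ has $\Omega(L)$ neighbours in $Q$, and $|Q\cap Y|\le2\eta ML$.

Put $\ell:=\lceil(2M/\delta)\ln\ln p\rceil$, so that $q\ell=o(L)$.
We choose disjoint sets $D_1,\ldots,D_q\subseteq Y-Q$ of size $\ell$, one vertex at a time.
At every moment each vertex of $Y$ has at least $\delta L/2$ neighbours among the vertices of $Y-Q$ not yet chosen.
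So the next vertex of $D_i$ can be chosen adjacent to at least a fraction $\delta/(2M)$ of the vertices of $Y$ that have no neighbour in $D_i$ so far.
In the end at most $|Y|/\ln p$ vertices of $Y$ have no neighbour in $D_i$.
By Lemma~\ref{knit} there are disjoint connected sets $D'_1,\ldots,D'_q$ with $D_i\subseteq D_i'\subseteq D_i\cup Q$.

Remove from each $A_a$ the vertices of $Q\cup\bigcup_iD_i$, and then fewer than $q$ further vertices, to obtain a set $A'_a$ of size $k_aq$ with $k_a$ an integer. We ignore indices with $k_a=0$.
At most $3\eta ML$ vertices are removed in all.
Both partial derivatives of the function $(w,e)\mapsto w\phi_\eps(e/w)$ have absolute value at most $1/\eps$ for $0\le e\le w$.
Hence $\Phi_\eps$ changes by at most $12\eta M^2L^2/\eps$.
As $\eta$ is small,
\begin{equation}\label{large}
\Phi_\eps(A'_1,\ldots,A'_m)/q^2\ge(1+\eps/2)\ln p.
\end{equation}
Let $k:=\sum_ak_a\le M\sqrt{\ln p}$.
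For $v\in\bigcup_aA'_a$ let $x_a(v)$ be the fraction of $A'_a$ adjacent to $v$, and put
$$\psi(v):=\sum_ak_a\phi_\eps(x_a(v))\le k\ln(1/\eps).$$
Order each $A'_a$ by increasing $\psi$, and cut it into $k_a$ consecutive blocks of size $q$.
Let $U_1,\ldots,U_k$ be all the blocks, and let $\psi_j$ be the minimum of $\psi$ on $U_j$.
Within each $A'_a$, the maximum of $\psi$ on a block is at most its minimum on the next block.
Together with Jensen's inequality and~(\ref{large}), this gives
\begin{equation}\label{sum}
\sum_{j=1}^k\psi_j\ge\frac1q\sum_v\psi(v)-mk\ln(1/\eps)\ge(1+\eps/3)\ln p.
\end{equation}

Independently for each block, distribute its vertices uniformly at random among sets $B_1,\ldots,B_q$, one vertex to each set.
By the inequality of the arithmetic and geometric means, a given vertex $v$ has no neighbour in $B_i$ with probability at most
$\prod_a(1-x_a(v))^{k_a}\le e^{-\psi(v)}$.
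Let $Z_{ij}$ be the fraction of $U_j$ with no neighbour in $B_i$. Its expectation is at most $e^{-\psi_j}$.

Call $i$ {\em good} if $\sum_jZ_{ij}e^{\psi_j}\le k\ln p$ and every vertex of $B_i$ has a neighbour in $D_i$.
The first condition fails with probability at most $1/\ln p$, by Markov's inequality.
The second fails with probability at most $|Y|/(q\ln p)=o(1)$.
If $i$ is good, then $B_i\cup D'_i$ is connected, and the inequality of the means together with~(\ref{sum}) gives
$\prod_jZ_{ij}\le(\ln p)^kp^{-1-\eps/3}$.

Condition on a value of $B_i$ for which $i$ is good, and let $i'\ne i$.
The vertices of $B_{i'}$ are independent, and each is uniform among the other $q-1$ vertices of its block.
So the probability that no edge joins $B_i$ and $B_{i'}$ is at most
$$\prod_{j=1}^k2Z_{ij}\le(2\ln p)^kp^{-1-\eps/3}\le p^{-1-\eps/4}.$$
Hence for some outcome there are only $o(p)$ indices that are not good, and only $o(p)$ pairs of good indices whose sets $B_i$ are not joined by an edge.
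Delete the former, and one index from each of the latter.
At least $p$ of the sets $B_i\cup D'_i$ remain, and they are the branch sets of a complete minor, a contradiction.
\end{proof}

By Lemma~\ref{local} with $Y=V(G)$, it remains only to prove that $V\le ML$ in Theorem~\ref{energy}.
We use the following special case of the density increment theorem of Norin, Postle and Song~\cite{NPS}.

\begin{theorem}\label{increment}
For every $b\ge1$ there is a constant $C_b$ such that every graph of density $d\ge C_b$ has either a minor of density at least $bd$, or a subgraph with at most $C_bd$ vertices and density at least $d/C_b$.
\end{theorem}

Every graph of density $d$ has a subgraph of minimum degree at least $d$.
So Theorem~\ref{increment} with $b=\max\{120/\delta,1\}$, together with Theorem~\ref{tools}(1), gives constants $M_1$ and $0<\delta_1\le\delta/2$, depending only on $\delta$, with the following property for large $p$.
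Every non-null graph with no $K_p$-minor and minimum degree at least $\delta L/2$ has a non-null subgraph with at most $M_1L$ vertices and minimum degree at least $\delta_1L$.

Put $M:=3/\delta_1$, and let $G$ be as in Theorem~\ref{energy}.
Let $Y\subseteq V(G)$ be maximal subject to $|Y|\le ML$ and every vertex of $Y$ having at least $\delta_1L$ neighbours in $Y$.
Suppose that $Y\ne V(G)$.
If some vertex outside $Y$ has at least $\delta_1L$ neighbours in $Y$, add it to $Y$.
Otherwise $G-Y$ has minimum degree at least $\delta L/2$, and we add to $Y$ the vertex set of a subgraph of $G-Y$ as above.
In both cases we get a larger set $Y'$ such that $|Y'|\le(M+M_1+1)L$ and $G[Y']$ has minimum degree at least $\delta_1L$.
Lemma~\ref{local}, applied with $\delta_1$ and $M+M_1+1$ in place of $\delta$ and $M$, and with $m=1$ and $\eps=1/2$, yields
$$\tfrac12\delta_1L|Y'|\le\tfrac12e(Y',Y')\le\Phi_{1/2}(Y')\le\tfrac32L^2.$$
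Thus $|Y'|\le ML$, contrary to the maximality of $Y$.
Therefore $Y=V(G)$, and Theorem~\ref{energy} follows. \qed

\end{document}
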